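\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
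\DeclareMathOperator{\wt}{wt}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Branching Algebras for Symmetric Pairs beyond the Stable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the classical symmetric pairs whose full branching algebra degenerates to the semigroup algebra of a lattice cone. No stable range is assumed. Such a degeneration exists in every rank for eight of the ten families, the new cases being $(GL_{2m},Sp_{2m})$ and $(Sp_{2(n+m)},Sp_{2n}\times Sp_{2m})$. For $(GL_q,SO_q)$ with $q\ge3$ and $(SO_{p+q},SO_p\times SO_q)$ with $p,q\ge3$ it does not exist, and no lattice cone even counts the multiplicities. We construct non-normal toric degenerations for the first of these families, and for the second when $p+q$ is odd. The constructions impose Schubert conditions on tensor product algebras for general linear groups.
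\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset G$ be connected complex reductive groups. The multiplicities with which irreducible $K$-modules occur in irreducible $G$-modules are the dimensions of the homogeneous components of one graded algebra, the {\it branching algebra} $B(G,K)$. When this algebra degenerates to the semigroup algebra of a lattice cone, the multiplicities count lattice points in polytopes, as in the Littlewood--Richardson rule. We ask for which symmetric pairs this happens. By a {\it classical symmetric pair} we mean a member of one of the ten families in \cite[Table I]{HTW}, with orthogonal groups replaced by their identity components.

Howe, Tan and Willenbring \cite{HTW} used classical invariant theory to realize subalgebras of these branching algebras on spaces of matrices. When the number of columns is small, in the {\it stable range}, they identified the associated graded algebras with subalgebras of tensor product algebras for general linear groups \cite[Corollary 9.3, Theorems 10.1 and 11.1]{HTW}. With Jackson and Lee they then degenerated the stable algebras of most families to algebras of lattice cones \cite{HJLTW}. The stable range bounds the length of the highest weight, so these results concern only part of $B(G,K)$.

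For Levi subgroups and diagonal subgroups the full algebra was degenerated by Manon \cite{Ma}, using the cones of Berenstein and Zelevinsky \cite{BZ}. This leaves four families:
\begin{equation}\label{four}
(GL_{2m},Sp_{2m}),\quad (Sp_{2(n+m)},Sp_{2n}\times Sp_{2m}),\quad (GL_q,SO_q),\quad (SO_{p+q},SO_p\times SO_q).
\end{equation}
Combinatorial rules outside the stable range are due to Sundaram \cite{Su}, Kwon \cite{Kw}, and Jang and Kwon \cite{JK}. Kumar and Torres \cite{KT} express Sundaram's rule for the first family by flagged hives. Less is known about the algebras. Kim and Yacobi \cite{KY} treat the related pair $(Sp_{2n},Sp_{2n-2})$. Recently Fei \cite{Fe} constructed bases indexed by lattice cones for $(SL_{2m},Sp_{2m})$ with $m\le5$, and for $(E_6,F_4)$ and $(F_4,Spin_9)$.

Our main result settles the question for all ten families. The terms are defined in \S2.

\begin{thm}\label{A}
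For a classical symmetric pair $(G,K)$ the following are equivalent.
\begin{enumerate}
\item[(a)] The full branching algebra $B(G,K)$ has a normal toric degeneration.
\item[(b)] The pair has a polyhedral branching rule.
\item[(c)] The pair is neither $(GL_q,SO_q)$ with $q\ge3$, nor $(SO_{p+q},SO_p\times SO_q)$ with $p,q\ge3$.
\end{enumerate}
\end{thm}

For the two symplectic families in \eqref{four} we identify the associated graded algebra for the filtration of \cite{HTW} in every rank (Theorem \ref{symp}), and we describe the cone (Corollary \ref{rule}). For the orthogonal families one can still ask for a degeneration which is not normal.

\begin{thm}\label{B}
The algebra $B(GL_q,SO_q)$ has a toric degeneration for every $q$. So does $B(SO_{p+q},SO_p\times SO_q)$ whenever $p+q$ is odd.
\end{thm}

We have not decided whether non-normal degenerations exist when $p+q$ is even. Finally, condition (c) has a topological meaning, and in that form the classification extends to the exceptional groups.

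\begin{thm}\label{C}
Let $G$ be semisimple and simply connected, and let $K$ be the fixed group of an involution. Then $(G,K)$ has a polyhedral branching rule if and only if $\pi_1(K)$ is torsion free.
\end{thm}

The existence of the rules for $(E_6,F_4)$ and $(F_4,Spin_9)$ in Theorem \ref{C} is quoted from the preprint \cite{Fe}. Nothing else in this paper depends on that preprint.

\subsection{Overview}
Definitions and known cases are collected in \S2. The rest of the paper has three parts.
\begin{enumerate}
\item[(a)] {\bf Chains of flags.} In \S3 we degenerate the algebra of covariants of three flags joined by two Schubert conditions. This follows from a theorem of Fujita \cite{Fu}. A closely related use of that theorem appears in \cite{FLS}.
\item[(b)] {\bf Degeneration.} In \S4 we apply the dominance filtration \cite{Po,HTW} to the reciprocity algebras in full rank. A bilinear form degenerates to a flag, and isotropy conditions degenerate to Schubert conditions. That orbit closures of symmetric subgroups degenerate to unions of Schubert varieties, with multiplicities which are powers of two, goes back to Brion \cite{Br}. The point here is that the whole special fiber is irreducible. We draw the consequences for symplectic groups in \S5 and for orthogonal groups in \S6.
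\item[(c)] {\bf Obstruction.} In \S7 a parity argument excludes polyhedral rules, and we complete the proofs of Theorems \ref{A} and \ref{C}.
\end{enumerate}

\section{Branching Algebras and Lattice Cones}

Write $U_G$ for a maximal unipotent subgroup of $G$, and $\cR(G/U_G)$ for the regular functions on $G/U_G$. Then $B(G,K)=\cR(G/U_G)^{U_K}$ is graded by pairs $(\lambda,\mu)$ of dominant weights. The dimension of a component is the branching multiplicity $\mult(\lambda,\mu)$. A {\it lattice cone} is the set of all points of a lattice lying in a rational convex polyhedral cone.

\begin{dfn}\label{def}
Let $B=\bigoplus B_\gamma$ be a domain graded by a lattice, with finite dimensional components. A {\bf toric degeneration} of $B$ is a function $v$ from the nonzero homogeneous elements to a lexicographically ordered lattice such that
\begin{enumerate}
\item[(i)] $v$ vanishes on $\C^\times$, $v(fg)=v(f)+v(g)$, and $v(f+g)\le\max(v(f),v(g))$ when both sides are defined;
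\item[(ii)] $v$ takes exactly $\dim B_\gamma$ values on $B_\gamma$;
\item[(iii)] the semigroup $\Gamma=\{(\gamma,v(f)):0\ne f\in B_\gamma\}$ is finitely generated.
\end{enumerate}
The degeneration is {\bf normal} if $\Gamma$ is a lattice cone. A {\bf polyhedral branching rule} for $(G,K)$ is a lattice cone together with a linear map to pairs of weights whose fiber over $(\lambda,\mu)$ has $\mult(\lambda,\mu)$ elements.
\end{dfn}

Under (i)--(iii) the associated graded algebra is $\C[\Gamma]$. The usual Rees construction then gives a flat family of graded algebras over the line, with special fiber $\C[\Gamma]$ and all other fibers $B$ (see \cite{An,Ma}). A normal toric degeneration of $B(G,K)$ gives a polyhedral rule. Since the lattice is arbitrary, such rules may involve congruence conditions. Normal toric degenerations persist if we restrict the degrees to a lattice cone or invert a homogeneous element.

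\begin{lem}\label{fg}
A submonoid $\Gamma$ of a lattice is finitely generated if the convex cone it spans is polyhedral.
\end{lem}

\pf Choose a finitely generated $\Gamma_0\subset\Gamma$ spanning the same cone. The algebra of all lattice points of the cone is a finite $\C[\Gamma_0]$-module, and $\C[\Gamma]$ is a submodule. \done

\begin{prop}\label{known}
The algebra $B(G,K)$ has a normal toric degeneration if $K$ is a Levi subgroup of $G$, if $K$ is diagonal in $G=K\times K$, or if $(G,K)$ is $(SO_N,SO_{N-1})$ or $(Spin_N,Spin_{N-1})$.
\end{prop}

\pf The first two cases are proved in \cite{Ma}. In the last ones the multiplicity is one if the weights interlace and zero otherwise, so we may take $v=0$. \done

\section{Preliminaries and Notations}

\subsection{Flags and Forms}
Let $V=\C^l$. Let $\Fl_k$ be the variety of flags $E_1\subset\dots\subset E_k$ in $V$ with $\dim E_i=i$, and put $\Fl=\Fl_l$. For a partition $\alpha$ with $\ell(\alpha)\le l$, let $F^\alpha$ be the space of polynomial functions of the Pl\"ucker vectors $\pi_i\in\Lambda^iE_i$ of a flag which have degree $\alpha_i-\alpha_{i+1}$ in $\pi_i$. It is an irreducible $GL_l$-module. Put
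\[
\cR_k=\bigoplus_{\ell(\alpha)\le k}F^\alpha,\qquad \omega_i=(1^i).
\]
We write $U$ for the maximal unipotent subgroup of $GL_l$ opposite to the stabilizer of the standard flag. It fixes the leading Pl\"ucker coordinates.

Fix $q\le l$. Let $\cS$ be the coordinate ring of the variety of tensors $Q\in V\otimes V$ of rank at most $q$ which are skew ($q$ even), or which are symmetric. In these two cases put, respectively,
\[
I=\{2,4,\dots,q\},\qquad I=\{1,2,\dots,q\},
\]
and let $\Delta$ be the set of partitions of length at most $q$ with even columns, respectively even rows. Then $\cS\simeq\bigoplus_{\delta\in\Delta}F^\delta$. We filter $\cS$ by giving $F^\delta$ the degree $h(\delta)=\sum_i(l+1-i)\delta_i$. As $h$ is strictly increasing for dominance, $\gr\cS$ is the subalgebra $\bigoplus_{\delta\in\Delta}F^\delta$ of $\cR_q$ (\cite{Po}, \cite[Theorem 3.2 and \S9]{HTW}).

Regard $Q$ as a bilinear form on $V^*$. For $i$-tuples $\Xi=(\xi_a)$ and $\Xi'=(\xi'_b)$ of covectors, set
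\[
\Pf(\Xi)=\Pf\big(Q(\xi_a,\xi_b)\big),\qquad D(\Xi,\Xi')=\det\big(Q(\xi_a,\xi'_b)\big)
\]
in the skew and symmetric cases respectively. For $i\in I$ these functions span $F^{\omega_i}$, respectively $F^{2\omega_i}$. By Schur's lemma we may normalize so that their leading forms in $\gr\cS$ are $\pi_i(\Xi)$ and $\pi_i(\Xi)\pi_i(\Xi')$. At a point of $\Spec\gr\cS$, the generators of index $i$ either all vanish or define a subspace $E_i$. The subspaces so defined are nested.

\subsection{Chains of Three Flags}
For permutations $u,w$, let $X(u,w)\subset\Fl^3$ consist of the triples $(S,E,R)$ such that the relative positions of $(S,E)$ and of $(E,R)$ are at most $u$ and $w$ in the Bruhat order. It is a bundle over $\Fl$ whose fiber is a product of two Schubert varieties, so it is irreducible. Let $\cD(u,w)$ be the quotient of $\cR_l^{\otimes3}$ obtained by restricting each $F^\nu\otimes F^\delta\otimes F^\mu$ to $X(u,w)$.

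\begin{prop}\label{chain}
Let $\cD$ be the sum of the components of $\cD(u,w)$ whose degrees $(\nu,\delta,\mu)$ lie in a given lattice cone. Then $\cD$ is a normal domain. The algebra $\cD^U$, graded by $(\nu,\delta,\mu)$ and by the highest weight $\lambda$, has a normal toric degeneration.
\end{prop}

\pf Concatenate reduced words for the longest element $w_0$, for $u$ and for $w$, obtaining $(i_1,\dots,i_L)$. Put $L_0=\ell(w_0)$. The Bott--Samelson variety $Z$ of this word consists of the sequences of flags $\Phi^0,\dots,\Phi^L$ in which $\Phi^0$ is standard and $\Phi^k$ differs from $\Phi^{k-1}$ at most in its $i_k$-th member. Recording the flags at the ends of the three words maps $Z$ onto $X(u,w)$.

For ${\bf d}\in\Z_{\ge0}^L$, let $\cL_{\bf d}$ be the line bundle on $Z$ of degree $d_k$ in the Pl\"ucker vector of $\Phi^k_{i_k}$. Every proper member of the three recorded flags is some $\Phi^k_{i_k}$. So the line bundle of degree $(\nu,\delta,\mu)$ pulls back to $\cL_{\bf d}$, with ${\bf d}\ge0$ depending linearly on $(\nu,\delta,\mu)$. By \cite[Theorem 6]{LLM}, $H^0(Z,\cL_{\bf d})$ is spanned by products of Pl\"ucker coordinates. It therefore equals $\cD_{\nu,\delta,\mu}$. Thus $\cD$ is a sum of complete linear series on a smooth variety, taken over a lattice cone, and so it is normal.

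Let $\mathsf f_i$ be the Chevalley generators of the Lie algebra of $U$. The map
\[
(y_1,\dots,y_L)\mapsto(\exp y_1\mathsf f_{i_1},\dots,\exp y_L\mathsf f_{i_L})
\]
gives a chart of $Z$. After division by the appropriate product of leading Pl\"ucker coordinates, a section becomes a polynomial in the $y_k$. Let $v$ be its lexicographically highest exponent. Conditions (i) and (ii) of Definition \ref{def} are clear.

Fujita's theorem \cite[Theorem 1]{Fu} states that the values of $v$ on $H^0(Z,\cL_{\bf d})$ are the generalized string parameters of the corresponding generalized Demazure crystal. Explicitly, let $b(\alpha)$ be the highest element of the crystal of highest weight $\alpha$. With Kashiwara's tensor convention, put
\[
b_{L+1}=b(0),\qquad b_k=\tilde f_{i_k}^{\,a_k}\big(b(d_k\omega_{i_k})\otimes b_{k+1}\big).
\]
Then the values of $v$ are the ${\bf a}\in\Z^L$ such that, for $k=L,\dots,1$,
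\begin{equation}\label{ineq}
\varepsilon_{i_k}(b_{k+1})\le d_k,\qquad 0\le a_k\le d_k+\langle\wt b_{k+1},\alpha_{i_k}^\vee\rangle .
\end{equation}

The products of the first $L_0$ exponentials are dense in $U$. Hence a section is $U$-invariant exactly when it does not involve $y_1,\dots,y_{L_0}$, which happens exactly when its highest term does not. So the semigroup $\Gamma$ of $\cD^U$ is defined by \eqref{ineq} together with
\begin{equation}\label{eq}
a_1=\dots=a_{L_0}=0,\qquad \lambda=\nu+\delta+\mu-\sum_k a_k\alpha_{i_k}.
\end{equation}

Encode a tableau by the number of each letter in each row, and view it as the tensor product of its rows. We have
\[
\tilde f_i^{\,a}(b\otimes b')=\tilde f_i^{\,c}b\otimes\tilde f_i^{\,a-c}b',\qquad c=\min\big(a,\max(0,\varphi_i(b)-\varepsilon_i(b'))\big),
\]
and the tensor rules for $\varepsilon_i$ and $\varphi_i$ are of the same kind. It follows that the functions in \eqref{ineq} are built from integral linear forms in $({\bf d},{\bf a})$ by sums, differences and maxima. So $\Gamma$ is the set of lattice points in a finite union of rational polyhedral cones. Since $\Gamma$ is closed under addition, the union is convex, and $\Gamma$ is a lattice cone. \done

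\section{Reciprocity Algebras in Full Rank}

\subsection{The Polynomial Models}
We treat the following four cases together. We take $q\le p$, and $q\ge3$ in the orthogonal cases.

\begin{center}
{\bf Table I: The Four Cases}\par\smallskip
\begin{tabular}{|c|c|c|c|c|}\hline
$G$&$K$&Parity&$l$&$Q$\\ \hline
$GL_q$&$Sp_q$&$q$ even&$q$&skew\\ \hline
$Sp_{p+q}$&$Sp_p\times Sp_q$&$p,q$ even&$(p+q)/2$&skew\\ \hline
$GL_q$&$SO_q$&any&$q$&symmetric\\ \hline
$SO_{p+q}$&$SO_p\times SO_q$&$p+q$ odd&$(p+q-1)/2$&symmetric\\ \hline
\end{tabular}
\end{center}
\medskip

In all cases $q\le l$. Write $p=2n+e_R$ and $q=2m+e_S$ with $e_R,e_S\in\{0,1\}$. When $G=GL_q$, everything referring to $p$, $R$ or $\mu$ is to be omitted.

Let $r_1,\dots,r_p$ and $s_1,\dots,s_q\in V$ be the rows of matrices in $M_{p,l}$ and $M_{q,l}$. Define the factors of $K$ by antidiagonal forms. Their basic invariants are the entries of
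\[
Q'=\sum_i\pm\, r_i\otimes r_{p+1-i},\qquad Q=\sum_i\pm\, s_i\otimes s_{q+1-i}.
\]
Put $\cA=\cP(M_{q,l})$ if $G=GL_q$, and otherwise put
\[
\cA=\cP(M_{p,l}\oplus M_{q,l})/(Q+Q').
\]
As a $G\times GL_l$-module, $\cA$ is the sum over $\ell(\lambda)\le l$ of the tensor products of the irreducible modules indexed by $\lambda$ \cite[Theorems 3.4 and 3.5]{HTW}. The joint highest weight vectors are the monomials in the leading minors. They span a polynomial ring, so $\cA$ is a normal domain \cite{Po}. The algebra $\cA^U$ is $\cR(G/U_G)$, or its polynomial part if $G=GL_q$. Hence
\[
B:=\cA^{U_K\times U}
\]
is the full branching algebra, except that for $GL_q$ the determinant must still be inverted. We write $\mu$ and $\nu$ for the highest weights of the factors of sizes $p$ and $q$.

Let $W\subset\cA^{U_K}$ be generated by the entries of $Q$ and the coordinates of
\[
s_1\wedge\dots\wedge s_j\quad(j\le m),\qquad r_1\wedge\dots\wedge r_j\quad(j\le n).
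\]
By \cite[Theorem 3.4]{HTW}, whose relevant part has no stability hypothesis, $W=\cA^{U_K}$ in the symplectic cases. In the orthogonal cases, $W$ is spanned by the highest weight vectors of weight $(\mu,\nu)$ in the $O_p\times O_q$-types indexed by partitions with $\ell(\mu)\le n$ and $\ell(\nu)\le m$.

The algebra $W$ is a quotient of $\cR_m\otimes\cS\otimes\cR_n$. We give it the image of the filtration of $\cS$.

\subsection{The Schubert Conditions}
Let $X\subset\Fl^3$ be defined by
\begin{equation}\label{sch}
\dim(E_i\cap S_m)\ge\frac{i-e_S}2,\qquad \dim(E_i\cap R_n)\ge\frac{i-e_R}2\qquad(i\in I).
\end{equation}
Each of the two sets of inequalities defines a Schubert variety, so $X=X(u,w)$ for suitable $u,w$. (If $R$ is omitted, take $w=1$ and $\mu=0$.) From now on $\cD$ denotes the part of $\cD(u,w)$ with $\ell(\nu)\le m$, $\delta\in\Delta$ and $\ell(\mu)\le n$.

Put $c_S=m$ and $c_R=l-n-e_R$. Then $2c_S+e_S=q$, while $2c_R+e_R$ equals $q$ in the skew case and $q-1$ in the symmetric case. To treat both flags at once, let $(T,e,c)$ stand for either $(S_m,e_S,c_S)$ or $(R_n,e_R,c_R)$. The conditions \eqref{sch} on $T$ amount to
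\begin{equation}\label{sch2}
\dim(E_{2j}\cap T)\ge j\ \text{ (skew)},\qquad \dim(E_{2j-1+e}\cap T)\ge j\ \text{ (symmetric)},\qquad 1\le j\le c.
\end{equation}
In the symmetric case let $J\subset\{1,\dots,q-1\}$ be the set of all indices $2j-1+e$ occurring here. The two flags contribute different indices, because $e_R\ne e_S$. In the skew case put $J=\emptyset$.

\begin{prop}\label{fiber}
\begin{enumerate}
\item[(a)] As quotients of $\cR_m\otimes\gr\cS\otimes\cR_n$, we have $(\gr W)_{\rm red}=\cD$.
\item[(b)] The localization of $\gr W$ at its unique minimal prime has length at most $2^{|J|}$.
\end{enumerate}
\end{prop}

\pf Let $\widetilde\cS=\bigoplus\cS_{\le k}t^k$ and $\widetilde W=\bigoplus W_{\le k}t^k$ be the Rees algebras. They are finitely generated domains, and $\widetilde W/t\widetilde W=\gr W$. Put $\cY=\Spec\widetilde\cS$. A subscript $0$ will denote the scheme-theoretic fiber at $t=0$.

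Let $\cX_1\subset\Fl_m\times\Spec\cS\times\Fl_n$ be the closed set defined by
\begin{equation}\label{iso}
\rank\big(Q|_{T^\perp}\big)\le e\qquad\text{for } T=S_m,\ R_n,
\end{equation}
where $T^\perp\subset V^*$ is the annihilator. For any basis $x_1,x_2,\dots$ of $T$, condition \eqref{iso} says that $Q$ is a sum of terms $x_i\otimes x_i'\pm x_i'\otimes x_i$ and of $e$ squares. So $\cX_1$ is the image of the open subset of $\Spec\cA$ on which $s_1\wedge\dots\wedge s_m$ and $r_1\wedge\dots\wedge r_n$ are nonzero, and every choice of nonzero Pl\"ucker vectors occurs. In particular $\cX_1$ is irreducible.

Let $\cX$ be the reduced closure of $\cX_1\times\C^\times$ in $\Fl_m\times\cY\times\Fl_n$. The total space of $\bigoplus_j\Lambda^jS_j\oplus\bigoplus_j\Lambda^jR_j$ over $\cX$ maps properly to $\Spec(\cR_m\otimes\widetilde\cS\otimes\cR_n)$. Its image is $\Spec\widetilde W$, and the map is an isomorphism onto the image where all these Pl\"ucker vectors are nonzero.

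Let $\widehat X\subset\Fl_m\times\cY_0\times\Fl_n$ consist of the points obtained from triples $(S,E,R)\in X$ by choosing vectors $\pi_i\in\Lambda^iE_i$, possibly zero. It is closed and irreducible. Let $\eta$ be its generic point. It suffices to prove that $\cX_0$ has support $\widehat X$ and has length at most $2^{|J|}$ at $\eta$.

\smallskip
{\it Step 1: equations.} Suppose that $a$ members of the $i$-tuple $\Xi$ and $b$ members of $\Xi'$ are local sections of $T^\perp$. On $\cX_1$ the matrix defining $D(\Xi,\Xi')$ has an $a\times b$ block of rank at most $e$, so its rank is at most $2i-a-b+e$. Thus $D(\Xi,\Xi')=0$ if $a+b>i+e$. Likewise $\Pf(\Xi)=0$ if $2a>i$. Passing to leading forms, we obtain on the scheme $\cX_0$
\begin{equation}\label{init}
\pi_i(\Xi)=0\ \text{ if } 2a>i\ \text{ (skew)},\qquad \pi_i(\Xi)\pi_i(\Xi')=0\ \text{ if } a+b>i+e\ \text{ (symmetric)}.
\end{equation}
The map $T^\perp\to E_i^*$ has rank $i-\dim(E_i\cap T)$. Taking $\Xi=\Xi'$, we see that each $E_i$ defined at a point of $\cX_0$ satisfies \eqref{sch}.

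\smallskip
{\it Step 2: the support lies in $\widehat X$.} We must supply the missing $E_i$, $i\in I$, subject to \eqref{sch}. We do this in increasing order, starting from $E_0=0$. Suppose $E_a$ is known and the next index $a'\in I$ is missing. Let $E'$ be the next subspace which is defined, or $V$ if there is none. For each flag, $\dim(E'\cap T)\ge\lceil(a'-e)/2\rceil$.

In passing from $a$ to $a'$, each bound $\lceil(i-e)/2\rceil$ increases by at most one, and at most $a'-a$ of the bounds increase. Indeed, $a'-a=2$ in the skew case, and $e_R\ne e_S$ in the symmetric case. For each new bound which $E_a$ fails, adjoin to $E_a$ a vector of $E'\cap T$ not in $E_a$. Then enlarge the result inside $E'$ to dimension $a'$. This gives $E_{a'}$.

\smallskip
{\it Step 3: the support is $\widehat X$.} Put $\rho(c)=\binom c2$ in the skew case and $\rho(c)=\binom{c+1}2$ in the symmetric case. For $Q$ of rank $q$, condition \eqref{iso} defines a nonempty degeneracy locus of codimension at most $\rho(c_R)$ in $\Gr(n,V)$, and one of codimension at most $\rho(c_S)$ in $\Gr(m,\operatorname{im}Q)$. For fixed $E$, the Schubert varieties \eqref{sch2} have codimension exactly $\rho(c_R)$ in $\Gr(n,V)$ and $\rho(c_S)$ in $\Gr(m,E_q)$, their partitions being staircases.

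The map $\cX\to\cY$ is proper and surjective, so no fiber has smaller dimension than the generic one. Over a point of $\cY_0$ where all $E_i$ are defined, the fiber of $\cX$ lies in the irreducible fiber of $\widehat X$. By the dimension count it fills that fiber. This proves (a).

\smallskip
{\it Step 4: the length.} We work near $\eta$, where $\cY_0$ is smooth. At $\eta$ we have $\dim(E_{2j+e}\cap T)=j$ for $0\le j\le c$, so some minor of size $j+e$ of $T^\perp\to E_{2j+e}^*$ is a unit. For $j\ge1$, apply \eqref{init} with $i=2j+e$ and $a=j+e+1$. In the symmetric case take $b=j+e$ and $\pi_i(\Xi')$ a unit. We find that all minors of size $j+e+1$ vanish on $\cX_0$.

Hence $\cX_0$ is locally a subscheme of the scheme $\Omega$ on which, for both flags, each $E_{2j+e}\cap T$ is a subbundle of rank $j$. The scheme $\Omega$ is smooth. To see this, choose these intersections successively, each from an open subset of a projective space, and then choose $T$ and the flag inside it. In the skew case $\Omega$ agrees with $\widehat X$ near $\eta$, and the length is one.

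In the symmetric case put $i=2j-1+e$. Let $z_i$ be a local function on $\Omega$ representing the map of line bundles
\[
(T\cap E_{i+1})/(T\cap E_{i-1})\longrightarrow E_{i+1}/E_i .
\]
It is the equation of a hyperplane in the $j$-th projective space above. So the $z_i$, $i\in J$, are part of a system of local coordinates on $\Omega$, and they define $\widehat X$. The map $E_i\to V/T$ factors through the map
\[
E_i/(T\cap E_{i-1})\longrightarrow E_{i+1}/(T\cap E_{i+1})
\]
of bundles of rank $j+e$, whose determinant is $z_i$ up to a unit. Therefore the $\pi_i(\Xi)$ with $a=j+e$ generate the ideal $(z_i)$. Now \eqref{init} with $a=b=j+e$ gives $z_i^2=0$ on $\cX_0$. This proves (b). \done

\section{Branching to $Sp_{2m}$ and to $Sp_{2n}\times Sp_{2m}$}

\begin{thm}\label{symp}
For $(GL_{2m},Sp_{2m})$ and $(Sp_{2(n+m)},Sp_{2n}\times Sp_{2m})$, in every rank,
\[
\gr B\simeq\cD^U .
\]
The algebra $B(G,K)$ has a normal toric degeneration.
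\end{thm}

\pf We use Hironaka's lemma \cite[Lemma III.9.12]{Ha}: if $t$ is a nonzero element of a local ring $\cO$ of a variety, $t\cO$ has a single minimal prime $\mathfrak p$, $t$ generates $\mathfrak p\cO_{\mathfrak p}$, and $\cO/\mathfrak p$ is normal, then $t\cO=\mathfrak p$. By Propositions \ref{fiber} and \ref{chain}, these hypotheses hold at every point of $\Spec\widetilde W$ where $t=0$. Thus $\gr W=\cD$. The filtration is by $GL_l$-submodules and $B=W^U$, so $\gr B=\cD^U$.

Let $f\in B$ be homogeneous, with leading form $\bar f\in\cD^U$. Let $\delta$ be lexicographically largest such that $\bar f$ has a nonzero component of degree $\delta$, and let ${\bf a}$ be the highest exponent of that component. Put
\begin{equation}\label{val}
v(f)=(h(\delta),\delta,{\bf a}).
\end{equation}
The first entry is the filtration degree of $f$. As $\cD^U$ is a domain, $v$ satisfies (i) and (ii) of Definition \ref{def}. Its semigroup is isomorphic to the lattice cone of Proposition \ref{chain}. For $GL_{2m}$ we finally invert the determinant. \done

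In one-line notation, the permutations defined by \eqref{sch} are
\begin{align*}
u^{-1}&=(2m,2m-2,\dots,2,\ \ l,l-1,\dots,2m+1,\ \ 2m-1,2m-3,\dots,1),\\
w&=(l,l-1,\dots,2m+1,\ \ 2m,2m-2,\dots,2,\ \ 2m-1,2m-3,\dots,1).
\end{align*}

\begin{cor}\label{rule}
Let $m\le n$ and $l=n+m$. The multiplicity of the $Sp_{2n}\times Sp_{2m}$-module $(\mu,\nu)$ in the $Sp_{2l}$-module $\lambda$ is the number of pairs $(\delta,{\bf a})\in\Delta\times\Z^L$ satisfying \eqref{ineq} and \eqref{eq}. These conditions define one convex polyhedral cone in the variables $(\lambda,\mu,\nu,\delta,{\bf a})$.
\end{cor}

\noindent{\bf Remark.} The algebra $\cD^U$ is a quotient of the triple tensor product algebra $(\cR_m\otimes\gr\cS\otimes\cR_n)^U$, the symplectic counterpart of the algebra in \cite[Theorem 11.1]{HTW}. So the conditions \eqref{sch} are exactly the correction needed outside the stable range. For example, let $n=m=2$ and $\lambda=(1^4)$. The stable formula gives the five types
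\[
(\omega_2,\omega_2),\quad(\omega_1,\omega_1),\quad(0,0),\quad(\omega_2,0),\quad(0,\omega_2).
\]
The last two come from the covariants $\pi_2\wedge r_1\wedge r_2$ and $\pi_2\wedge s_1\wedge s_2$. These vanish on $X$, because $E_2$ meets $R_2$ and $S_2$. The other three types give the correct dimension $42=25+16+1$.

\section{Branching to $SO_q$ and to $SO_p\times SO_q$}

We now take the two symmetric cases of Table I. Here $\gr W$ is not reduced, and we correct this by normalization. Define $\cD^\natural\supset\cD$ by allowing all partitions $\delta$ with $\ell(\delta)\le q$.

\begin{lem}\label{unique}
The normalization of $\cO_{\cX,\eta}$ is a discrete valuation ring with uniformizer $t$. Its residue field is isomorphic over $\C(\widehat X)$ to a subfield of $\Frac\cD^\natural$, generated by square roots of $\delta$-degrees $\omega_{i-1}+\omega_{i+1}$, $i\in J$.
\end{lem}

\pf Let $i=2j-1+e\in J$. At $\eta$, the maps from $T^\perp$ to $E_{i-1}^*$ and to $E_{i+1}^*$ have ranks $j-1+e$ and $j+e$. So we can choose locally an $(i-1)$-tuple $\Xi$ with $j-1+e$ members in $T^\perp$, a section $\xi$ of $T^\perp$, and a covector $\xi'$, such that $\pi_{i-1}(\Xi)$ and $\pi_{i+1}(\Xi\xi\xi')$ are nonzero at $\eta$. By Step 1 above, $D(\Xi\xi,\Xi\xi)=0$. The Desnanot--Jacobi identity therefore reads
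\[
D(\Xi\xi,\Xi\xi')^2=-D(\Xi,\Xi)\,D(\Xi\xi\xi',\Xi\xi\xi').
\]
Multiply by $t^{2h(\omega_{i-1}+\omega_{i+1})}$. The right side becomes a unit of $\cO_{\cX,\eta}$ with residue $-g_i^2$, where
\[
g_i=\pi_{i-1}(\Xi)\,\pi_{i+1}(\Xi\xi\xi')\in\Frac\cD^\natural .
\]
The left side remains a square. So every residue field of the normalization at a maximal ideal contains a square root of each $g_i^2$.

The degrees $\omega_{i-1}+\omega_{i+1}$, $i\in J$, are linearly independent modulo $2$. Hence the $g_i$ generate an extension of $\C(\widehat X)$ of degree $2^{|J|}$. On the other hand, the length of $\cO_{\cX,\eta}/(t)$ is the sum, over the maximal ideals of the normalization, of the order of $t$ times the residue degree. The lemma now follows from Proposition \ref{fiber}(b). \done

\noindent{\bf Proof of Theorem \ref{B}.} The cases $q\le2$ follow from Proposition \ref{known}; note that $SO_2$ and the center generate a Levi subgroup of $GL_2$. So we are in the setting of \S4, and it suffices to treat $B$.

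\smallskip
{\it Step 1: the normalization of $W$.} Near the generic point of its special fiber, $\Spec\widetilde W$ is a torus bundle over $\cX$. By Lemma \ref{unique}, the divisor of $t$ in the normalization of $\widetilde W$ is prime. Let $\ord$ be its valuation.

Filter the normalization $W'$ of $W$ by $-\ord$. The Rees algebra of this filtration is $\{f\in W'[t^{\pm1}]:\ord f\ge0\}$, which is the normalization of $\widetilde W$. Thus $\gr W'$ is a domain, finite over $\cD$. By Lemma \ref{unique} it embeds over $\cD$ in $\Frac\cD^\natural$. Since $\cD^\natural$ is normal,
\begin{equation}\label{sandwich}
\cD\subset\gr W'\subset\cD^\natural .
\end{equation}
There are only finitely many such embeddings. They therefore commute with the connected group $GL_l$ and with the torus defining the grading by $(\mu,\nu)$.

Define $v$ on $(W')^U$ by \eqref{val}. By \eqref{sandwich}, its semigroup lies between the lattice cones of $\cD^U$ and $(\cD^\natural)^U$. Twice the second is contained in the first, so all three semigroups span the same polyhedral cone $C$.

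\smallskip
{\it Step 2: extension to $B$.} As $\cA$ is normal, $(W')^U\subset B$. At most one factor of $K$ has even size. If there is one, let $\kappa$ be the last coordinate of its highest weight, and let $\sigma$ exchange the two middle rows of its matrix. Then $\sigma$ is an automorphism of $B$ which changes the sign of $\kappa$. Let $B^+$ be the sum of the components of $B$ for which all coordinates of $\lambda,\mu,\nu$ are even and $\kappa\ge0$. Let $\phi\in B^+$ be the square of the leading minor formed from the first half of the rows of the even factor, so that $\phi$ has $\kappa=2$. If there is no even factor, omit the conditions on $\kappa$ and put $\phi=1$.

We claim that $B^+\subset W'$. For a factor of odd size, the two types of the full orthogonal group with a given highest weight are distinguished by the action of $-1$. The scalar $-1$ acts trivially on $B^+$, and so does the element $-1$ of the even factor. Hence so does that of the odd factor, and the type which occurs is the one belonging to $W$. For the even factor there is only one type if $\kappa>0$. If $\kappa=0$, the type belonging to $W$ is the one whose highest weight vector is fixed by $\sigma$. For $f$ of the other type, $f^2$ and $f\phi$ lie in $W$, so $f\in W'$. This proves the claim.

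For homogeneous $f\in B$ and large $k$, set
\[
v(f)=\tfrac12\big(v(f^2\phi^k)-k\,v(\phi)\big).
\]
This is additive, and it extends $v$. For $0\ne g\in B_\gamma$, multiplication by $g\phi^k$ embeds $B_\gamma$ in a component of $B^+$ and shifts $v$ by a constant. So (i) and (ii) of Definition \ref{def} hold. Squaring shows that the part of the semigroup with $\kappa\ge0$ spans $C$. If there is no even factor, Lemma \ref{fg} finishes the proof.

\smallskip
{\it Step 3: negative $\kappa$.} Say the even factor belongs to the flag $R$; the other case is identical. The involution $\sigma$ fixes the generators of $W$ except the coordinates $x$ of $r_1\wedge\dots\wedge r_n$, and for these $x\,\sigma(x)\in W$. So $\sigma$ acts on $\Frac W$ and on $\C(\cX)$, fixing $t$, $Q$, $S$ and $R_1,\dots,R_{n-1}$.

Since $\cX\to\cY$ is proper, $\ord\circ\,\sigma$ has a center on $\cX_0$. By \eqref{sch} with $i=1$ and $e_R=0$, we have $E_1\subset R_n$ at that center, as at $\eta$. Also $E_1\not\subset R_{n-1}$ at $\eta$. So $R_n$ and $\sigma R_n$ both specialize to $R_{n-1}+E_1$. The center is therefore $\eta$, and $\sigma$ induces the identity on $\C(\widehat X)$.

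By Lemma \ref{unique}, $\sigma$ preserves $\ord$ on $\C(\cX)$ and acts on the residue field by changing the signs of some $g_i$. Such a change is induced by an automorphism of $\cD^\natural$ which multiplies each $\delta$-component by a sign. It does not affect \eqref{val}.

If $f,g\in B_\gamma$ are nonzero, then $f/g\in\C(\cX)$, and we conclude that $v(\sigma f)-v(\sigma g)=v(f)-v(g)$. Thus $v(\sigma f)-v(f)$ is an additive function of $\gamma$ alone. The part of the semigroup with $\kappa\le0$ therefore spans a linear image of $C$. The whole semigroup spans a polyhedral cone, and Lemma \ref{fg} applies. \done

\noindent{\bf Remark.} The hypothesis that $p+q$ is odd gives $e_R\ne e_S$. We used this both for the irreducibility in Proposition \ref{fiber} and for the independence of the square roots in Lemma \ref{unique}.

\section{The Obstruction to Polyhedral Branching Rules}

\begin{prop}\label{obs}
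Suppose that $K$ is connected and semisimple, and that it has an open orbit $K/H$ on the flag variety of $G$. Let $N$ be a nontrivial irreducible $K$-module with a nonzero invariant symmetric form. Suppose that $N|_H$ is a sum of pairwise distinct characters $\chi_1,\dots,\chi_r$ with $\chi_i^2=1$. Then $(G,K)$ has no polyhedral branching rule.
\end{prop}

\pf Let $\cL_\lambda$ be the line bundle on the flag variety whose sections, for dominant $\lambda$, form the module of highest weight $\lambda$. Let $[\lambda]$ be the character of $H$ on its fiber at the base point. Let $N_\tau$ be the irreducible $K$-module of highest weight $\tau$. Restriction to the open orbit gives
\begin{equation}\label{frob}
\mult(\lambda,\tau)\le\dim\Hom_H(N_\tau,[\lambda]).
\end{equation}
Since $K$ has no nontrivial characters, some $\cL_\zeta$ has a nonzero $K$-invariant section which vanishes on every divisor outside the open orbit. Then $[\zeta]=1$, and powers of this section clear poles. So if the right side of \eqref{frob} is nonzero, then $\mult(\lambda+k\zeta,\tau)\ne0$ for all large $k$.

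Write $N=N_\tau$. Each $\chi_i$ is trivial on unipotent elements, so it extends to the Borel subgroup fixing the base point. Hence there are weights $\lambda_i$ with $[\lambda_i]=\chi_i$ and $\mult(\lambda_i,\tau)\ne0$. As $[2\lambda_i]=1$, we can choose a multiple $\Lambda$ of $\zeta$ such that $\mult(\Lambda-2\lambda_i,0)\ne0$ for all $i$.

The $H$-invariants in $S^2N$ have dimension $r$. The module $S^2N$ contains both $N_{2\tau}$ and the trivial module. So \eqref{frob} gives
\[
\mult(\Lambda,2\tau)\le r-1 .
\]

Suppose a lattice cone $\Gamma$ gives a polyhedral rule. Choose $x_i\in\Gamma$ over $(\lambda_i,\tau)$ and $y_i\in\Gamma$ over $(\Lambda-2\lambda_i,0)$. The $r$ points $2x_i+y_i$ lie over $(\Lambda,2\tau)$, so $2x_i+y_i=2x_j+y_j$ for some $i\ne j$. Then
\[
\tfrac12(y_i+y_j)=x_i-x_j+y_i
\]
is a lattice point of the cone, and hence belongs to $\Gamma$. It lies over $(\Lambda-\lambda_i-\lambda_j,0)$. But $[\Lambda-\lambda_i-\lambda_j]=\chi_i\chi_j\ne1$, so this fiber is empty by \eqref{frob}, a contradiction. \done

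\noindent{\bf Proof of Theorem \ref{A}.} Clearly (a) implies (b).

Assume (c). The three diagonal families, the two polarization families and the family $(GL_{n+m},GL_n\times GL_m)$ are covered by Proposition \ref{known}. So are the orthogonal pairs in \eqref{four} with a factor of size at most two. Theorem \ref{symp} covers the two remaining families, and (a) follows.

If (c) fails, we may take $3\le q\le p$. We apply Proposition \ref{obs} with $N=\C^q$. For $GL_q$, the flag of an orthonormal basis $\epsilon_1,\dots,\epsilon_q$ lies in the open orbit. For $SO_{p+q}$, take also an orthonormal basis $\epsilon'_1,\dots,\epsilon'_p$ of $\C^p$. By the Iwasawa decomposition, an isotropic flag beginning with the vectors $\epsilon'_k+\sqrt{-1}\,\epsilon_k$, $1\le k\le q$, lies in the open orbit. In both cases $H$ preserves the flag of $\epsilon_1,\dots,\epsilon_q$, and its image in $SO_q$ is the group of all diagonal sign changes of determinant one. For $q\ge3$ the coordinate characters of this group are distinct. Thus (b) fails. \done

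\noindent{\bf Proof of Theorem \ref{C}.} Each of the two conditions holds for a product exactly when it holds for all factors, and both hold for a factor with $K=G$. So we may take the pair irreducible. By the classification (see \cite{Ad}), $\pi_1(K)$ is torsion free precisely for the diagonal pairs, for the Hermitian pairs, where $K$ is a Levi subgroup, and for
\[
(SL_{2m},Sp_{2m}),\ \ (Sp_{2(n+m)},Sp_{2n}\times Sp_{2m}),\ \ (Spin_N,Spin_{N-1}),\ \ (E_6,F_4),\ \ (F_4,Spin_9).
\]
Polyhedral rules for the last two pairs are constructed in \cite{Fe}. The others follow from Proposition \ref{known} and Theorem \ref{symp}; for $SL_{2m}$, restrict to $\lambda_{2m}=0$.

In all remaining cases $\pi_1(K)=\Z/2$, and we verify the hypothesis of Proposition \ref{obs}. For the classical pairs, the verification above is unchanged on passing to $SL_q$ or $Spin_{p+q}$. The exceptional pairs are of two kinds. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the eigenspace decomposition of the involution.

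\smallskip
{\it The split pairs of types $E_6,E_7,E_8$.} Here $\mathfrak k$ is simple, and we take $N=\mathfrak k$. The group $H$ is the $2$-torsion subgroup of a maximal torus of $G$. Its characters on $\mathfrak k$ are the positive roots modulo $2P$, where $P$ is the weight lattice. Normalize roots to have square length $2$. For distinct positive roots $\alpha,\beta$, the vector $(\alpha-\beta)/2$ is not in $P$. Indeed, if $(\alpha,\beta)=\pm1$, its inner product with $\alpha$ is not an integer. If $(\alpha,\beta)=0$, it has square length $1$, whereas nonzero vectors of $P$ have square length at least $4/3$. So the characters are distinct.

\smallskip
{\it The quaternionic pairs of types $G_2,F_4,E_6,E_7,E_8$.} Here $\mathfrak k=\mathfrak{sl}_2\oplus\mathfrak k'$ and $\mathfrak p=\C^2\otimes N'$, where $N'$ carries an irreducible $\mathfrak k'$-invariant quartic \cite{SK}. Take $N=\mathfrak{sl}_2$. Let $A$ be maximal among the tori inverted by the involution, let $A[2]$ be its $2$-torsion subgroup, and let $M$ be its centralizer in $K$. We can arrange that $A[2]\subset H\subset M=M^0A[2]$ (see \cite[Theorem 7.53]{Kn}).

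Restricting the quartic along a generic element of $\mathfrak p$ gives a binary quartic with distinct roots. Since $M$ fixes such an element, its image in $SO(N)$ is finite. Hence $H$ acts on $N$ through $A[2]$, and $\mathfrak m\subset\mathfrak k'$. It follows that $N$ is orthogonal to $\mathfrak m\oplus\mathfrak a$, and so lies in the sum of the restricted root spaces.

The restricted root system has type $G_2$ or $F_4$. In these systems every root pairs oddly with some coroot, so $A[2]$ fixes no nonzero vector of $N$. An elementary abelian $2$-subgroup of $SO_3$ with no nonzero fixed vector acts by three distinct characters. Thus Proposition \ref{obs} applies. \done

\end{document}
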